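\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{\bf Origin of the twist-6 term in the generalized Gerasimov-Drell-Hearn sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

The twist-6 term of the generalized Gerasimov-Drell-Hearn (GDH) sum rule, so far a fit parameter, is expressed through QCD operators. After an exact separation of the elastic and target mass contributions to the first moment $\Gamma_1(Q^2)$, we derive the complete tree-level $1/Q^4$ correction for massless quarks. It consists of two operators with a quark pair and two gluons, and of four four-quark operators, two of which couple the photons to different quarks. The result reproduces the known residue of the second infrared renormalon of the Bjorken sum. We also prove that, at tree level, every twist above four is a correlation of at least four partons, and that a quark in a self-dual gluon field gives no twist above four.

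\end{abstract}

PACS number(s): 11.55.Hx, 12.38.Bx, 13.60.Hb

{\it keywords}: Nucleon spin structure; GDH sum rule; higher twist

\section{Introduction}

The passage from partons to hadrons can be followed in a single observable, the first moment $\Gamma_1(Q^2)=\int_0^{x_0}dx\,g_1(x,Q^2)$, where $x_0$ is the inelastic threshold. The generalized Gerasimov-Drell-Hearn (GDH) integral and its real photon value [1] are
$$I_1(Q^2)=\frac{2M^2}{Q^2}\Gamma_1(Q^2),\qquad I_1(0)=-\frac{\kappa^2}{4},\eqno(1.1)$$
for a nucleon of mass $M$ and anomalous magnetic moment $\kappa$. At the other end, the Bjorken sum rule [2] fixes $\Gamma_1^p-\Gamma_1^n\to g_A/6$. Both are limits of one dispersive sum rule [3], and several models interpolate between them [4].

Zhu and Ruan [5] wrote the proton moment as a quark helicity term, a vector meson term and a remainder,
$$\Gamma_1^p(Q^2)=0.123+0.162\frac{m_v^2Q^2}{(Q^2+m_v^2)^2}+\frac{\mu_4}{Q^2}+\frac{\mu_6}{Q^4},\eqno(1.2)$$
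with the poles regulated at small $Q^2$. They fitted $\mu_4$ and $\mu_6$ in three intervals of $Q^2$, and read the behavior of the twist-6 term as a sign of parton correlations of size $0.2$--$0.3$ fm. The coefficient $\mu_6$ is also a parameter in the world data analysis of Ref.~[6] and in the recent analytic coupling description [7], where it is fixed by the real photon limit. The moment is now computed on the lattice as well [8]. None of these works determines which correlations $\mu_6$ measures.

On the operator side, Shuryak and Vainshtein [9] found the $1/Q^2$ correction to $\Gamma_1$, which was studied further in Refs.~[10,11] (see Ref.~[12] for a recent review). Ref.~[9] also discusses the role of vacuum condensates at order $1/Q^4$, but treats the polarized target at order $1/Q^2$. To our knowledge the twist-6 operator of the spin sum rule has not been derived.

The aim of this work is to derive it. Our results, for massless quarks and tree-level coefficients, are the following. (i) The coefficient $\mu_6$ is the matrix element of the six operators in Eq.~(3.26), with explicit rational coefficients. (ii) Twist six is the first order at which the two photons couple to different quarks. (iii) Two- and three-parton operators drop out of all twists above four. (iv) For a quark in any self-dual gluon field, such as an instanton, the twist expansion stops at twist four.

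In Sec.~2 we isolate the part of $\Gamma_1$ in which each power of $1/Q^2$ has a definite twist. Sec.~3 contains the derivation. Two independent checks, the comparison with Eq.~(1.2) and a summary are given in Sec.~4.

\section{The first moment in the full $Q^2$ range}

We use the metric $(+,-,-,-)$, $\gamma_5=i\gamma^0\gamma^1\gamma^2\gamma^3$, $\epsilon^{0123}=1$ and $E_{\mu\nu\rho\sigma}=i\epsilon_{\mu\nu\rho\sigma}$. Antisymmetrized products of Dirac matrices are written $\gamma_{\mu\nu}$ and $\gamma_{\mu\nu\rho}$. Then
$$\gamma_{\mu\nu\rho}=E_{\mu\nu\rho\sigma}\gamma^\sigma\gamma_5,\qquad
E^{\mu\rho\nu\sigma}E_{\mu\alpha\nu\beta}=2(\delta^\rho_\alpha\delta^\sigma_\beta-\delta^\rho_\beta\delta^\sigma_\alpha).\eqno(2.1)$$

Let $T_{\mu\nu}=i\int d^4\xi\,e^{iq\xi}\langle Ps|Tj_\mu(\xi)j_\nu(0)|Ps\rangle$ be the forward Compton amplitude, with $s^2=-M^2$ and $\omega=2P\cdot q/Q^2$. We assume the usual unsubtracted dispersion relations [3], on which the sum rule itself rests. The antisymmetric part of $T_{\mu\nu}$ is then
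$$T_{[\mu\nu]}=\frac{8}{Q^2}E_{\mu\rho\nu\beta}\,q^\rho\int_0^1\frac{dx}{1-\omega^2x^2}
\left[s^\beta g_1+\omega^2x^2\Big(s^\beta-\frac{s\cdot q}{P\cdot q}P^\beta\Big)g_2\right],\eqno(2.2)$$
where the elastic peak at $x=1$ is included.

Denote by $\langle\cdots\rangle$ the average over the Euclidean directions of $q$ at fixed $Q^2$, and define
$$O_\sigma=-\frac13\left\langle E^{\mu\rho\nu}{}_{\sigma}\,q_\rho T_{\mu\nu}\right\rangle=4M_1(Q^2)s_\sigma .\eqno(2.3)$$
Only spin-one operators survive this average in the operator product expansion (OPE). Hence, up to logarithms,
$$O_\sigma=O^{(2)}_\sigma+\frac{O^{(4)}_\sigma}{Q^2}+\frac{O^{(6)}_\sigma}{Q^4}+\dots,\qquad
M_1=\mu_2+\frac{\mu_4}{Q^2}+\frac{\mu_6}{Q^4}+\dots,\eqno(2.4)$$
where $O^{(n)}_\sigma=4\mu_ns_\sigma$ is the matrix element of an operator of dimension $n+1$ and twist exactly $n$. From now on $\mu_n$ has this meaning, and nucleon matrix elements are understood.

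To express $M_1$ through data, go to the rest frame and put $q^0=iQ\cos\theta$ and $y=M^2x^2/Q^2$. Contracting Eq.~(2.3) with $s^\sigma$ gives
$$M_1=\frac43\int_0^1dx\,\frac2\pi\int_0^\pi d\theta\,\sin^2\theta\;
\frac{(1-\frac13\sin^2\theta)g_1-4y\cos^2\theta\,g_2}{1+4y\cos^2\theta}.\eqno(2.5)$$
The average of $1/(1+4y\cos^2\theta)$ is $c=2/(1+\sqrt{1+4y})$, and $1-c=yc^2$. Therefore
$$M_1=\int_0^1dx\left[\frac{c(8+c)}{9}g_1-\frac43(1-c)g_2\right].\eqno(2.6)$$
This is the known first Nachtmann moment [13], the quantity analyzed in Ref.~[6].

The elastic peak is $g_1=\frac12F_1G_M\delta(1-x)$ and $g_2=-\frac{Q^2}{8M^2}F_2G_M\delta(1-x)$, with $G_M=F_1+F_2$. Separating it, we have at every $Q^2>0$
$$\Gamma_1(Q^2)=M_1(Q^2)-M_1^{el}(Q^2)+\Gamma_1^{TM}(Q^2),\eqno(2.7)$$
$$M_1^{el}=\frac{c\,G_M}{18}\big[(8+c)F_1+3cF_2\big]\Big|_{x=1},\eqno(2.8)$$
$$\Gamma_1^{TM}=\int_0^{x_0}dx\,(1-c)\left[\frac{9+c}{9}g_1+\frac43g_2\right].\eqno(2.9)$$
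Both terms are measurable. The target mass term collects the operators of higher spin, and at large $Q^2$ it is given by higher moments,
$$\Gamma_1^{TM}=\frac{M^2}{9Q^2}\int dx\,x^2(10g_1+12g_2)-\frac{M^4}{3Q^4}\int dx\,x^4(7g_1+8g_2)+\dots\eqno(2.10)$$
What remains to be found at order $1/Q^4$ is $O^{(6)}_\sigma$.

\section{Twist-6 contributions to the GDH sum rule}

We use the external field method [9,14]. Let $\pi_\mu=iD_\mu=i\partial_\mu+gA_\mu$, $\tilde G_{\mu\nu}=\frac12\epsilon_{\mu\nu\alpha\beta}G^{\alpha\beta}$ and
$$F_{\mu\nu}=[\pi_\mu,\pi_\nu]=igG_{\mu\nu},\qquad
J_\nu=[\pi^\mu,F_{\mu\nu}]=g^2t^a\sum_f\bar\psi_f\gamma_\nu t^a\psi_f .\eqno(3.1)$$
The last equality is the gluon equation of motion, and $[\pi^\nu,J_\nu]=0$ identically. In forward matrix elements we may drop total derivatives and use the equations of motion [15]. Thus $\pi_\mu$ may act to the left as $-i\overleftarrow D_\mu$, and $\slashed\pi\psi=\bar\psi\slashed\pi=0$. Multiplying these equations by $\gamma_{\mu\nu}$ gives
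$$\gamma_{\mu\nu\rho}\pi^\rho\psi=(\pi_\mu\gamma_\nu-\pi_\nu\gamma_\mu)\psi,\qquad
\bar\psi\pi^\rho\gamma_{\mu\nu\rho}=-\bar\psi(\pi_\mu\gamma_\nu-\pi_\nu\gamma_\mu).\eqno(3.2)$$

We set $q^2=1$ and restore its powers by dimension. The average of two, four or six factors $q_\mu$ is then the sum over all pairings of metric tensors, divided by $4$, $24$ or $192$. An index replaced by a vector means contraction with that vector.

\medskip
(i) {\it The diagrams.} In a tree diagram the hard momentum follows a unique path from one photon to the other. The path starts and ends on quark lines, and every quark line along it leaves two soft quark fields. Three lines give dimension nine or more. Through dimension seven there are therefore only two classes, with one line and with two lines, as in the unpolarized twist-4 problem [9,16].

Integrating out the hard quark in a photon field $A^\gamma$ and a hard gluon field $b$ gives the Lagrangian $-\bar\psi\slashed v\slashed\pi^{-1}\slashed v\psi$, where $v=e_fA^\gamma+gb$. With $\Pi=q+\pi$ and $S(q)=\slashed\Pi^{-1}$, the term without $b$ is the one-line amplitude
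$$T^I_{\mu\nu}=-\sum_fe_f^2\,\bar\psi_f[\gamma_\mu S(q)\gamma_\nu+\gamma_\nu S(-q)\gamma_\mu]\psi_f .\eqno(3.3)$$
The term linear in $b$ is a source for the hard gluon, whose kinetic term is $-\frac12b^\lambda(iD)^2b_\lambda$. Eliminating $b$ gives the two-line amplitude
$$\begin{aligned}
T^{II}_{\mu\nu}&=g^2\,C^{a\lambda}{}_{\mu}(-q)\,[(q+iD)^{-2}]^{ab}\,C^b_{\lambda\nu}(q),\\
C^a_{\lambda\nu}(q)&=\sum_fe_f\,\bar\psi_f[t^a\gamma_\lambda S(q)\gamma_\nu+\gamma_\nu S(-q)\gamma_\lambda t^a]\psi_f .
\end{aligned}\eqno(3.4)$$
In $C$, the operator $\pi$ acts to the right in the first term and to the left in the second. The Dirac equation gives $(q+iD)^\lambda C_{\lambda\nu}=0$, so the gauge chosen for $b$ does not matter. Field strength corrections to the gluon propagator begin at dimension eight.

\medskip
(ii) {\it One quark line.} Take one flavor with unit charge and chirality $\gamma_5\psi=\chi\psi$. For an antisymmetric tensor $H$ define
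$${}^*H_{\mu\nu}=\tfrac{\chi}{2}E_{\mu\nu\alpha\beta}H^{\alpha\beta},\qquad H^\pm=\tfrac12(H\pm{}^*H),\qquad \hat H=\tfrac12\gamma^{\mu\nu}H_{\mu\nu}.$$
In Eq.~(3.3), $S$ acts on spinors of chirality $-\chi$. On these, Eq.~(2.1) gives
$$\gamma_\mu\hat H=2H^-_{\mu\nu}\gamma^\nu,\qquad \hat H\gamma_\mu=-2H^+_{\mu\nu}\gamma^\nu .\eqno(3.5)$$
On chirality $\chi$ the labels $\pm$ are exchanged.

Since $\slashed\Pi^2=\Pi^2+\hat F$, we can write $S=S_\alpha\gamma^\alpha$ with
$$S_\alpha=\Pi_\alpha\Delta-2\Pi^\mu\Delta F^-_{\mu\alpha}\Delta+4\Pi_\mu\Delta F^{-\mu\nu}\Delta F^-_{\nu\alpha}\Delta-\dots,\qquad \Delta=\frac1{\Pi^2}.\eqno(3.6)$$
With $u=2q\cdot\pi$ and $w=\pi^2$, the terms of $\Delta$ of order $k$ in $\pi$ are
$$\begin{gathered}
\Delta_0=1,\qquad\Delta_1=-u,\qquad\Delta_2=u^2-w,\qquad\Delta_3=-u^3+uw+wu,\\
\Delta_4=u^4-u^2w-uwu-wu^2+w^2 .
\end{gathered}\eqno(3.7)$$
Let $S^{(k)}_\alpha$ be the term of order $k$ in $S_\alpha$, counting $F$ as order two. Define
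$$K^{(k)}_{\beta\alpha}=\langle q_\beta S^{(k)}_\alpha\rangle,\qquad \rho^{(k)}_\alpha=\langle S^{(k)}_\alpha\rangle .$$
The two terms of Eq.~(3.3) contribute equally to Eq.~(2.3), and Eq.~(2.1) gives
$$O^I_\sigma=\frac{4\chi}{3}\sum_{k=0,2,4,\dots}\frac{1}{(q^2)^{k/2}}\,
\bar\psi\big[\gamma_\sigma K^{(k)\alpha}{}_\alpha-\gamma^\beta K^{(k)}_{\beta\sigma}\big]\psi .\eqno(3.8)$$

Most of $K$ follows from $\slashed\Pi S=S\slashed\Pi=1$. By Eq.~(3.5), these equations say that $\Pi^\alpha S_\alpha=S_\alpha\Pi^\alpha=1$ and that $(\Pi_\beta S_\alpha-\Pi_\alpha S_\beta)^-$ and $(S_\alpha\Pi_\beta-S_\beta\Pi_\alpha)^+$ vanish. Averaging at order $k\ge2$, with $K=K^{(k)}$ and $\rho=\rho^{(k-1)}$, we get
$$\begin{aligned}
K^\alpha{}_\alpha&=-\pi\cdot\rho,\\
(K_{\beta\alpha}-K_{\alpha\beta})^-&=-(\pi_\beta\rho_\alpha-\pi_\alpha\rho_\beta)^-,\\
(K_{\beta\alpha}-K_{\alpha\beta})^+&=-(\rho_\alpha\pi_\beta-\rho_\beta\pi_\alpha)^+ .
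\end{aligned}\eqno(3.9)$$
The symmetric traceless part is fixed by $K_{zz}$ for null vectors $z$. We write $p=z\cdot\pi$.

To find $\rho$, note that $\langle\Delta_2\rangle=0$ and
$$\langle q_\alpha\Delta_3\rangle=\tfrac16\big(\{\pi_\alpha,w\}-2\pi^\mu\pi_\alpha\pi_\mu\big)=\tfrac16J_\alpha .$$
The second term of Eq.~(3.6) adds $-2\pi^\mu F^-_{\mu\alpha}+\{\pi^\mu,F^-_{\mu\alpha}\}=-\frac12J_\alpha$ at third order. Here we used the Bianchi identity in the form $[\pi^\mu,F^\pm_{\mu\alpha}]=\frac12J_\alpha$. Thus
$$\rho^{(1)}_\alpha=\tfrac12\pi_\alpha,\qquad \rho^{(3)}_\alpha=-\tfrac13J_\alpha .\eqno(3.10)$$

At lowest order $K^{(0)}_{\beta\alpha}=g_{\beta\alpha}/4$, so $O^{(2)}_\sigma=\bar\psi\gamma_\sigma\gamma_5\psi$. Next, $K^{(2)}_{zz}=\frac13p^2-\frac12p^2$, and Eq.~(3.9) gives
$$K^{(2)}_{\beta\alpha}=-\tfrac1{12}\big(\{\pi_\beta,\pi_\alpha\}+g_{\beta\alpha}\pi^2\big)+\tfrac14{}^*F_{\beta\alpha}.\eqno(3.11)$$
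The squared Dirac equation implies $\bar\psi\gamma_\sigma\pi^2\psi=-\frac12\bar\psi\{\gamma_\sigma,\hat F\}\psi=-\bar\psi\,{}^*F_{\sigma\beta}\gamma^\beta\psi$. Since ${}^*F=-\chi g\tilde G$, we obtain
$$O^{(4)}_\sigma=\tfrac89\bar\psi\gamma_\sigma\gamma_5\pi^2\psi=\tfrac89\bar\psi\, g\tilde G_{\sigma\beta}\gamma^\beta\psi .\eqno(3.12)$$
This is the known twist-4 term [9,10], written in our conventions for $g$ and $\epsilon$.

At fourth order we need the color matrices
$$\Theta_{\beta\alpha}=F^{+\mu}{}_\beta F^-_{\mu\alpha},\qquad \bar\Theta_{\beta\alpha}=F^{-\mu}{}_\beta F^+_{\mu\alpha}.\eqno(3.13)$$
Both belong to the Lorentz representation $(1,1)$, so they are symmetric and traceless. A product of two tensors of equal duality has no $(1,1)$ part. Hence $F^\mu{}_zF_{\mu z}=(\Theta+\bar\Theta)_{zz}$, and the third term of Eq.~(3.6) does not contribute to $K^{(4)}_{zz}$.

The first term of Eq.~(3.6) contributes $p\langle q_z\Delta_3\rangle=\frac16pJ_z$ and
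$$\begin{aligned}
\langle q_z^2\Delta_4\rangle&=\tfrac16\big(\{p,\pi^\mu p\pi_\mu\}+\pi^\mu p^2\pi_\mu-p^2w-pwp-wp^2\big)\\
&=-\tfrac16\{p,J_z\}-\tfrac16(\Theta+\bar\Theta)_{zz}.
\end{aligned}\eqno(3.14)$$
The second line follows from $\pi^\mu X\pi_\mu=\frac12\{w,X\}-\frac12[\pi^\mu,[\pi_\mu,X]]$ with $X=p$ and $X=p^2$.

For the second term of Eq.~(3.6), put $f_\mu=F^-_{\mu z}$ and $Y=\pi^\mu f_\mu$. Then $z\cdot f=0$, $f_\mu\pi^\mu=Y-\frac12J_z$ and $[\pi_\mu,p]=F_{\mu z}$. This term contributes $-2$ times the sum of
$$\begin{aligned}
\langle q_z\pi^\mu\{\Delta_1,f_\mu\}\rangle&=-\tfrac12\{p,Y\}-\tfrac12\Theta_{zz},\\
\big\langle q_zq^\mu(\{\Delta_2,f_\mu\}+\Delta_1f_\mu\Delta_1)\big\rangle
&=\tfrac16\big(\{p,\pi^\mu\}f_\mu+pf_\mu\pi^\mu+Yp+f_\mu\{p,\pi^\mu\}\big)\\
&=\tfrac12\{p,Y\}+\tfrac16(\Theta-\bar\Theta)_{zz}-\tfrac1{12}(pJ_z+2J_zp).
\end{aligned}\eqno(3.15)$$
The terms with $Y$ cancel, and the total is
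$$K^{(4)}_{zz}=\tfrac16\{p,J_z\}+\tfrac12\Theta_{zz}+\tfrac16\bar\Theta_{zz}.\eqno(3.16)$$
Eqs.~(3.9) and (3.10) supply the trace and the antisymmetric part. With $W_{\beta\alpha}=[\pi_\beta,J_\alpha]-[\pi_\alpha,J_\beta]$,
$$K^{(4)}_{\beta\alpha}=\tfrac16\{\pi_\beta,J_\alpha\}-\tfrac1{12}{}^*W_{\beta\alpha}+\tfrac12\Theta_{\beta\alpha}+\tfrac16\bar\Theta_{\beta\alpha}.\eqno(3.17)$$

We insert this in Eq.~(3.8). The term $\bar\psi\{\slashed\pi,J_\sigma\}\psi$ vanishes, and Eq.~(3.2) gives
$$\bar\psi\,{}^*W_{\beta\sigma}\gamma^\beta\psi=-\bar\psi\gamma_{\sigma\lambda\mu}[\pi^\lambda,J^\mu]\psi
=\bar\psi\big(2\gamma_\sigma J\cdot\pi-\{\pi_\sigma,\slashed J\}\big)\psi .$$
The one-line twist-6 operator is therefore
$$O^{I(6)}_\sigma=\chi\,\bar\psi\Big[\tfrac23\gamma_\sigma J\cdot\pi-\tfrac19\{\pi_\sigma,\slashed J\}
-\big(\tfrac23\Theta+\tfrac29\bar\Theta\big)_{\sigma\beta}\gamma^\beta\Big]\psi .\eqno(3.18)$$

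\medskip
(iii) {\it Two quark lines.} We restore all flavors and both chiralities. With $\nabla^a_\mu=t^ai\overrightarrow D_\mu-i\overleftarrow D_\mu t^a$, define
$$\begin{aligned}
{\cal V}^a_\mu&=\sum_f\bar\psi_f\gamma_\mu t^a\psi_f, &
{\cal B}^a_{\lambda\mu}&=\sum_fe_f^2\,\bar\psi_f\gamma_\lambda\gamma_5\nabla^a_\mu\psi_f,\\
{\cal A}^a_\mu&=\sum_fe_f\,\bar\psi_f\gamma_\mu\gamma_5t^a\psi_f,\quad &
{\cal U}^a_{\lambda\mu}&=\sum_fe_f\,\bar\psi_f\gamma_\lambda\nabla^a_\mu\psi_f .
\end{aligned}\eqno(3.19)$$
The Dirac equation gives ${\cal U}^\lambda{}_\lambda=0$. Color indices are suppressed below.

At dimension seven, Eq.~(3.4) is needed to first order in derivatives. We may therefore replace $\pi$ by a commuting momentum, $r$ on $\psi$ and $l$ on $\bar\psi$. Then $\nabla\to r+l$, and $iD\to r-l$ on the whole bilinear. The Dirac structure of $C_{\lambda\nu}(q)$ becomes
$$(1-2q\cdot r)\gamma_\lambda\slashed q\gamma_\nu-(1+2q\cdot l)\gamma_\nu\slashed q\gamma_\lambda+2(r+l)_\nu\gamma_\lambda .$$

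Put $h_{\mu\nu}=g_{\mu\nu}-q_\mu q_\nu$ and $\varepsilon_{\lambda\nu\kappa}=E_{\lambda\rho\nu\kappa}q^\rho$. The projection (2.3) makes the photon indices transverse to $q$. The index $\lambda$ is transverse too, because one of the two factors $C$ is taken at zeroth order. For transverse indices $\gamma_\lambda\slashed q\gamma_\nu=\varepsilon_{\lambda\nu\kappa}\gamma^\kappa\gamma_5-h_{\lambda\nu}\slashed q$, so
$$C_{\lambda\nu}(\pm q)=\pm2\varepsilon_{\lambda\nu\kappa}(1\mp q\cdot iD){\cal A}^\kappa+2({\cal U}_{\lambda\nu}+h_{\lambda\nu}{\cal U}_{qq}).\eqno(3.20)$$

The gluon propagator is $1-2q\cdot iD$. After an integration by parts, the three derivative corrections to the ${\cal AA}$ term combine into $1-4q\cdot iD$. The dimension-six term is symmetric in $\mu\nu$ and drops out. Using $\varepsilon_{\mu\nu\sigma}\varepsilon_\lambda{}^\nu{}_\kappa=h_{\mu\lambda}h_{\sigma\kappa}-h_{\mu\kappa}h_{\sigma\lambda}$, we find in matrix notation
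$$g^{-2}\varepsilon^{\mu\nu}{}_\sigma T^{II}_{\mu\nu}
=8\,{\cal U}_{qq}(h{\cal A})_\sigma-8(h\,{\cal U}h{\cal A})_\sigma-16\,\varepsilon_{\kappa\mu\sigma}{\cal A}^\mu(q\cdot iD){\cal A}^\kappa .\eqno(3.21)$$
The three averages are
$$\begin{aligned}
\langle{\cal U}_{qq}(h{\cal A})_\sigma\rangle&=-\tfrac1{24}({\cal U}_{\sigma\mu}+{\cal U}_{\mu\sigma}){\cal A}^\mu,\\
\langle(h\,{\cal U}h{\cal A})_\sigma\rangle&=\tfrac1{24}(13\,{\cal U}_{\sigma\mu}+{\cal U}_{\mu\sigma}){\cal A}^\mu,\\
\langle\varepsilon_{\kappa\mu\sigma}(q\cdot iD){\cal A}^\kappa\rangle&=\tfrac14E_{\sigma\mu\rho\kappa}\,iD^\rho{\cal A}^\kappa=\tfrac14({\cal U}_{\mu\sigma}-{\cal U}_{\sigma\mu}),
\end{aligned}\eqno(3.22)$$
where the last step is Eq.~(3.2). Including the factor $-\frac13$ of Eq.~(2.3),
$$O^{II(6)}_\sigma=\tfrac29g^2\big({\cal U}^a_{\sigma\mu}+7\,{\cal U}^a_{\mu\sigma}\big){\cal A}^{a\mu}.\eqno(3.23)$$

\medskip
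(iv) {\it All higher twists.} Every term of Eq.~(3.17) contains $J$ or two field strengths, and every term vanishes in a self-dual field. Both properties hold to all orders.

\medskip
\noindent{\bf Theorem.} {\it Let $k\ge4$. {\rm (a)} If $F^+\equiv0$ or $F^-\equiv0$, then $K^{(k)}=0$. {\rm (b)} In a general field, $K^{(k)}$ is a sum of terms each of which contains $J$ or at least two field strengths, possibly differentiated.}

\medskip
\noindent{\it Proof.} All identities are between formal power series in $\pi$, so the fields may be complex or Euclidean.

(a) If $F^-=0$, Eq.~(3.6) gives $S_\alpha=\Pi_\alpha\Delta$. If $F^+=0$, then $\hat F$ vanishes on chirality $\chi$, and $S=(\Pi^2+\hat F)^{-1}\slashed\Pi$ gives $S_\alpha=\Delta\Pi_\alpha$. These forms of the propagator are familiar from Ref.~[17]. In either case, $\Pi^\alpha S_\alpha=S_\alpha\Pi^\alpha=1$ implies $\Pi^\alpha\Delta\Pi_\alpha=1$. Now let $q^2$ vary and use $\partial\Delta/\partial q^\alpha=-2\Delta\Pi_\alpha\Delta$. It follows that
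$$\Box_q\Delta=8\Delta(\Pi^\alpha\Delta\Pi_\alpha-1)\Delta=0 .\eqno(3.24)$$
Thus $\Delta_k$ is harmonic and homogeneous of degree $-k-2$ in four dimensions. On the sphere it is a spherical harmonic of degree $k$, orthogonal to all polynomials of lower degree. Both $\langle q_\beta q_\alpha\Delta_k\rangle$ and $\langle q_\beta\Delta_{k-1}\rangle$ therefore vanish for $k>2$, and so does $K^{(k)}$.

(b) By commuting factors, write each term of $K^{(k)}$ as a product of covariant derivatives of $F$, followed by a symmetrized product of $\pi$'s. The terms without $F$ vanish, by (a) with $F=0$. The terms with one $F$ are fixed, up to terms with two, by their value to first order in an Abelian field. Their coefficients are then linear forms in the derivatives of $F$ at a point.

Suppose that $J$ and all its derivatives vanish at that point. The Taylor polynomials of $F$ then solve the free Maxwell equations. They split into a self-dual and an anti-self-dual solution, and the linear forms vanish on each by (a). A linear form that vanishes whenever $J$ and its derivatives vanish is a linear combination of them. $\Box$

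\medskip
By Eq.~(3.1), $J$ is a quark bilinear. Every tree diagram with several lines also has at least four quark fields. Hence at tree level each $\mu_n$ with $n\ge6$ can be written with operators of four or more partons only. Part (a) is the analogue, for the spin sum rule, of the Dubovikov-Smilga theorem on vacuum correlators [18].

\medskip
In summary, Eqs.~(2.4) and (2.7) give
$$\Gamma_1(Q^2)=\mu_2+\frac{\mu_4}{Q^2}+\frac{\mu_6}{Q^4}-M_1^{el}(Q^2)+\Gamma_1^{TM}(Q^2)+O(Q^{-6}).\eqno(3.25)$$
To write $\mu_6$ in the usual fields, we substitute Eq.~(3.1) and
$$\Theta+\bar\Theta=-\tfrac12g^2(GG+\tilde G\tilde G),\qquad \Theta-\bar\Theta=-\tfrac i2\chi g^2(\tilde GG-G\tilde G)$$
in Eq.~(3.18), with indices contracted as in Eq.~(3.13). Summing over flavors and chiralities and adding Eq.~(3.23), we obtain
$$\boxed{\begin{aligned}
\mu_6\,s_\sigma=\frac{g^2}{36}\,\langle Ps|\;&2R_\sigma+\tilde R_\sigma+\big(3{\cal B}^a_{\sigma\mu}-{\cal B}^a_{\mu\sigma}\big){\cal V}^{a\mu}\\
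&+2\big({\cal U}^a_{\sigma\mu}+7\,{\cal U}^a_{\mu\sigma}\big){\cal A}^{a\mu}\;|Ps\rangle ,
\end{aligned}}\eqno(3.26)$$
where the bilinears are those of Eq.~(3.19) and
$$\begin{aligned}
R_\sigma&=\sum_fe_f^2\,\bar\psi_f\big(G_{\mu\sigma}G^{\mu\beta}+\tilde G_{\mu\sigma}\tilde G^{\mu\beta}\big)\gamma_\beta\gamma_5\psi_f,\\
\tilde R_\sigma&=i\sum_fe_f^2\,\bar\psi_f\big(\tilde G_{\mu\sigma}G^{\mu\beta}-G_{\mu\sigma}\tilde G^{\mu\beta}\big)\gamma_\beta\psi_f .
\end{aligned}\eqno(3.27)$$

\section{Discussions and summary}

(i) The terms with $J$ can be tested against perturbation theory. In the large-$\beta_0$ limit, the Borel transform of the correction $-\alpha_s/\pi$ to the Bjorken sum is [19]
$$B(\zeta)=\frac{8/9}{1-\zeta}-\frac{5/18}{1-\zeta/2}+\frac{4/9}{1+\zeta}-\frac{1/18}{1+\zeta/2}
=\int_0^\infty\frac{dt}{t}\,t^{-\zeta}\phi(t).\eqno(4.1)$$
Here $\phi$ is the distribution of the one-loop correction in the gluon virtuality $t=k^2/q^2$ [20]. The infrared renormalon poles at $\zeta=1,2$ show that gluons with $t<1$ contribute
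$$-\frac{\alpha_s}{\pi}\Big(\frac89t-\frac59t^2\Big)\frac{dt}{t}.\eqno(4.2)$$
The higher twist operators must reproduce this expression. For the first term the matching is known [21].

Take a quark of zero momentum with spinor $\psi_0$, and a Landau gauge field $a_\mu=gA_\mu$ of momentum $k$. To first order,
$$\pi_\mu\psi=\big(a_\mu-k_\mu\slashed k\slashed a/k^2\big)\psi_0,\qquad J_\mu=k^2a_\mu .$$
The gluon propagator replaces $a_\mu a_\nu$ by $\eta(g_{\mu\nu}-k_\mu k_\nu/k^2)$, where $\eta=(\alpha_s/3\pi)k^2dt/t$ for $C_F=4/3$. We average over the directions of $k$. The traceless tensors $\Theta$ and $\bar\Theta$ drop out, and in units of $\bar\psi_0\gamma_\sigma\gamma_5\psi_0$,
$$\bar\psi\gamma_\sigma\gamma_5\pi^2\psi\to3\eta,\qquad
\bar\psi\gamma_\sigma\gamma_5J\cdot\pi\psi\to3k^2\eta,\qquad
\bar\psi\{\pi_\sigma,\slashed J\}\gamma_5\psi\to3k^2\eta .$$
Eqs.~(3.12) and (3.18) then give
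$$-\frac89\,\frac{3\eta}{q^2}+\Big(\frac23-\frac19\Big)\frac{3k^2\eta}{q^4}
=-\frac{\alpha_s}{\pi}\Big(\frac89t-\frac59t^2\Big)\frac{dt}{t},\eqno(4.3)$$
in agreement with Eq.~(4.2). The quartic divergence of our operator thus cancels the second renormalon in this limit.

\medskip
(ii) The two-gluon terms can be tested with the identity $[\Pi^2+\hat F,S]=0$, that is, $[\pi^\beta,\{\Pi_\beta,S\}]=-[\hat F,S]$. Put $X_\alpha=F^+_{\mu\alpha}J^\mu+J^\mu F^-_{\mu\alpha}$, and let $\bar X_\alpha$ be the same with $\pm$ exchanged. At fifth order, Eqs.~(3.5) and (3.10) turn the averaged identity into
$$\big[\pi^\beta,\,K^{(4)}_{\beta\alpha}-\tfrac16\{\pi_\beta,J_\alpha\}\big]=-\tfrac13X_\alpha .\eqno(4.4)$$
The commutators of $\pi^\beta$ with ${}^*W_{\beta\alpha}$, $\Theta_{\beta\alpha}$ and $\bar\Theta_{\beta\alpha}$ are $X_\alpha-\bar X_\alpha$, $-\frac12X_\alpha$ and $-\frac12\bar X_\alpha$. Eq.~(3.17) therefore gives $-\frac1{12}(X-\bar X)-\frac14X-\frac1{12}\bar X=-\frac13X$, as required. This confirms the coefficients of $\Theta$ and $\bar\Theta$ separately. The two-line term enters neither test and rests on Eqs.~(3.20)--(3.22).

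\medskip
(iii) The coefficients fitted in Eq.~(1.2) are effective ones, because they also absorb $\Gamma_1^{TM}-M_1^{el}$. The need to include the elastic term in a twist analysis is well known [3,10]. For dipole form factors, $G_E=G_M/2.79=(1+Q^2/0.71\,{\rm GeV}^2)^{-2}$, Eq.~(2.8) gives $M_1^{el}\simeq0.04$ at $Q^2=1$ GeV$^2$. This is more than half the size of the whole remainder, $-0.073$, found there in Ref.~[5]. The true $\mu_6$ varies only logarithmically with $Q^2$, so the jump of the fitted coefficient at that point is not a property of the twist-6 matrix element.

The fit to $M_1$ in Ref.~[6] does isolate the quantity in Eq.~(3.26). For the proton it gave
$$\mu_6/M^4=0.011\pm0.013\,({\rm stat.})\,{}^{+0.010}_{-0.000}\,({\rm sys.})\pm0.011\,({\rm low}~x),\eqno(4.5)$$
with the leading twist taken at next-to-leading order. This number can now be read as a constraint on a definite four-parton correlation.

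The two-line term also matters for the Bjorken sum. Charge symmetry removes its $ud$ part from $\Gamma_1^p-\Gamma_1^n$, but not its $uu$ and $dd$ parts. Conversely, at tree level the $ud$ part of $M_1$ begins at $1/Q^4$ and is given by Eq.~(3.23) alone. A lattice Compton amplitude [8] with one $u$ current and one $d$ current would probe this term directly.

\medskip
(iv) Instantons, of size about $0.3$ fm, are natural candidates for the extended objects of Ref.~[5], and they do generate the twist-4 term [22]. Dimensional counting would then suggest that each further twist is enhanced by the inverse square of their size. Our theorem shows that the classical field of an instanton gives no such terms in the one-line amplitude, at any order. A nonzero tree-level $\mu_6$ needs gluon fields of both dualities at the same point, or a second quark pair. Effects exponentially small in $Q$ are outside this statement.

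Vacuum condensates do not contribute either. The gluon condensate drops out because $\Theta$ and $\bar\Theta$ are traceless, in line with the finding of Ref.~[9] for Born diagrams. A quark condensate containing the derivative vanishes by the Dirac equation. One without it leaves $\bar\psi\pi_\sigma\psi$ or $\bar\psi\gamma_{\sigma\mu}\pi^\mu\psi$, with or without $\gamma_5$. These vanish too, since $2\pi_\sigma=\{\gamma_\sigma,\slashed\pi\}$ and $2\gamma_{\sigma\mu}\pi^\mu=[\gamma_\sigma,\slashed\pi]$.

\medskip
In summary, we have extended the operator form of the generalized GDH sum rule from twist four to twist six, Eq.~(3.26), and shown that at tree level all twists above four are correlations of at least four partons. Quark masses are neglected. Loop corrections, which include the anomalous dimensions and the purely gluonic operators, are not calculated, and neither are the nucleon matrix elements. The decomposition (2.7) holds at all $Q^2$. The truncated series (3.25) applies only at large $Q^2$ and does not replace a hadronic description near the real photon point.

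\end{document}
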